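\documentclass{amsart}
\usepackage[left=3cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand\blank{\mathord{\hbox to 1.5ex{\hrulefill}}\,}
\DeclareMathOperator\GG{G}
\DeclareMathOperator\E{E}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\PGL{PGL}
\DeclareMathOperator\St{St}
\DeclareMathOperator\ad{ad}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\OO{\mathcal O}
\newcommand\AAA{\mathfrak A}
\newcommand\CCC{\mathfrak C}
\newcommand\DDD{\mathfrak D}
\newcommand\MMM{\mathfrak M}
\newcommand\pair[2]{\langle #1,#2^\vee\rangle}
\let\ph\varphi
\let\ovl\overline
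\let\wh\widehat
\let\sm\smallsetminus
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[Closed carpets in Chevalley groups]
{Closed carpets in Chevalley groups over commutative rings, and Levchuk's problem on the reduction to rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Chevalley groups, carpet subgroups, Gauss decomposition, generic element, Kourovka Notebook}

\begin{abstract}
V.~M.~Levchuk asked whether a carpet of additive subgroups of a field is closed as soon as its subcarpets
of rank one are closed. We show that this is true over the rationals and false over every other field,
apart from the locally finite fields treated by Levchuk. In characteristic zero no bound on the rank suffices.
On the other hand, for all root systems and all commutative rings we bound the closure of a carpet
in terms of its subcarpets of rank one. It follows that the closure of a carpet is a carpet and that derived carpets
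are closed. We also obtain a necessary and sufficient condition for a carpet to stay closed under extensions of scalars.
This solves Problems 15.46, 19.61 and 19.62 of the Kourovka Notebook and completes the solution of Problem 19.63.
\end{abstract}

\maketitle

\section*{Introduction}
Let $R$ be a commutative ring with 1, and let $\GG_P(\Phi,R)$ be the Chevalley group over $R$ with root system $\Phi$
and weight lattice $P$. A \emph{carpet} of type $\Phi$ over $R$ is a family
$\AAA=\{\AAA_\alpha\mid\alpha\in\Phi\}$ of additive subgroups of $R$ such that
$$
C_{ij,\alpha\beta}\,a^ib^j\in\AAA_{i\alpha+j\beta}\quad\text{for all }a\in\AAA_\alpha,\ b\in\AAA_\beta,
$$
where $\alpha\ne\pm\beta$, $i,j>0$, $i\alpha+j\beta\in\Phi$, and $C_{ij,\alpha\beta}$ are the constants of the
Chevalley commutator formula. We are interested in the root elements of the carpet subgroup
$$
\E(\Phi,\AAA)=\langle x_\alpha(\AAA_\alpha)\mid\alpha\in\Phi\rangle .
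$$
The groups $\ovl\AAA_\alpha=\{c\in R\mid x_\alpha(c)\in\E(\Phi,\AAA)\}$ form the \emph{closure} $\ovl\AAA$ of the carpet,
and $\AAA$ is \emph{closed} if $\ovl\AAA=\AAA$.

Carpets in this generality were introduced by V.~M.~Levchuk~\cite{LevchukABA}. In 1980 he asked for conditions
on the groups $\AAA_\alpha$ that are equivalent to closedness~\cite[7.28]{Kourovka}. For a locally finite field he
showed that it is enough to check the subcarpets $\{\AAA_\alpha,\AAA_{-\alpha}\}$ of rank one~\cite{Levchuk83},
and in 2002 he asked whether this is so for every field~\cite[15.46]{Kourovka}.

Three more questions were posed by Ya.~N.~Nuzhin~\cite[19.61--19.63]{Kourovka}. Is the closure of a carpet a carpet?
Is the derived carpet closed? Do the inclusions
\begin{equation}\label{J}\tag{J}
a^2b\in\AAA_\alpha\quad\text{for all }\alpha\in\Phi,\ a\in\AAA_\alpha,\ b\in\AAA_{-\alpha}
\end{equation}
imply closedness? For simply laced root systems the first question is answered by the commutator formula.
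In type $A_l$ the stronger inclusions $\AAA_\alpha\AAA_{-\alpha}\AAA_\alpha\subseteq\AAA_\alpha$ allow one
to complete the carpet to a matrix ring, and then it is closed, see Z.~I.~Borevich~\cite{Borevich}. This applies to
derived carpets of type $A_l$, see V.~A.~Koibaev~\cite{Koibaev}. The work closest to ours is that of Nuzhin~\cite{Nuzhin23}.
His sufficient condition for closedness answers the third question, with exceptions in type $C_l$, and
gives a partial answer to the second one.

In this article we answer Levchuk's question on rank one and the three questions of Nuzhin.
Related arguments appear in the paper by Nuzhin and A.~V.~Stepanov~\cite{NS} on subgroups containing the group over a subring.
There the closedness of certain carpets over a field is read off from a Bruhat decomposition with factors in the carpet
subgroup, and the generic element of the group scheme carries a construction made over fields to arbitrary rings.
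Over a general ring a carpet subgroup has no decomposition of this kind.
However, under condition~\eqref{J} it acquires a Gauss decomposition after the parameters are multiplied by a formal
variable $t$. By means of the generic element we replace a coordinate of this decomposition by a regular function on the
whole scheme, and then it becomes possible to put $t=1$.

As a result, $\ovl\AAA_\alpha$ lies in the group obtained from $\AAA_\alpha$ and $\AAA_{-\alpha}$ by additions, subtractions and the
operation $(a,b)\mapsto a^2b$. The three questions of Nuzhin have affirmative answers for all $\Phi$ and $R$.
Moreover, \eqref{J} is necessary and sufficient for a carpet to stay closed under extensions of scalars.

For the closedness of an individual carpet we give no such criterion, and it turns out that
there is none of the kind proposed by Levchuk. The reduction to rank one holds over a field $K$ if and only if $K$ is
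locally finite or $K=\Q$. Over every other field of characteristic zero there are nonclosed carpets of arbitrarily large
rank whose restrictions to all proper root subsystems are closed.

The plan of the article is the following. In~\S\ref{sec:notation} we fix the notation and state the problems.
Section~\ref{sec:hull} contains the computations with root strings, and~\S\ref{sec:Gauss} deals with the Gauss decomposition.
The bound for the closure and its consequences are obtained in~\S\ref{sec:generic}. In~\S\ref{sec:examples} we construct
two series of nonclosed carpets. In the last section we find the fields over which the reduction to rank one is valid.

\section{Notation and statement of the problems}\label{sec:notation}
All rings are commutative with 1. The root system $\Phi$ is reduced and irreducible. If it is simply laced,
all its roots are regarded as long. We write $G=\GG_P(\Phi,\,\blank\,)$ for the Chevalley--Demazure group scheme over $\Z$,
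and $T$ for its split maximal torus. The elements $x_\alpha(a)$, $x_{-\alpha}(b)$ and $h_\alpha(d)$ are the images of
$$
\begin{pmatrix}1&a\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\b&1\end{pmatrix},\qquad
\begin{pmatrix}d&0\\0&d^{-1}\end{pmatrix}
$$
under the homomorphism $\SL_2\to G$ attached to $\alpha$. If $d=1+ab$ is invertible, then
\begin{equation}\label{rank1}
x_\alpha(a)x_{-\alpha}(b)=x_{-\alpha}(bd^{-1})\,h_\alpha(d)\,x_\alpha(ad^{-1}).
\end{equation}

The closure of a carpet may depend on $P$, and it is largest for the adjoint group. We call a carpet closed if it is closed
for every $P$. In particular, the subcarpet $\{\AAA_\alpha,\AAA_{-\alpha}\}$ is a carpet of type $A_1$, and its closedness
refers to $\PGL_2$. The role of this convention is discussed in Remark~\ref{lattice}.
By a subsystem of $\Phi$ we mean a closed symmetric subset. The restriction of a carpet to a subsystem is called closed if
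its restrictions to the irreducible components are closed.

Let $\beta\ne\pm\alpha$ and $\beta+i\alpha\in\Phi$, where $i\ge0$. If $p$ is the largest integer such that $\beta-p\alpha\in\Phi$, put
$$
m_i(\alpha,\beta)=\binom{p+i}{i}.
$$
Then $C_{i1,\alpha\beta}=\pm m_i(\alpha,\beta)$ and $C_{1j,\alpha\beta}=\pm m_j(\beta,\alpha)$, see~\cite[\S\S4.3, 5.2]{Carter}.
In particular, $m_1(\alpha,\beta)=m_1(\beta,\alpha)$. A comparison of lengths gives the following two facts.
\begin{enumerate}
\item[R1.] If $\beta$ is long, then $m_i(\alpha,\beta)=1$.
\item[R2.] If $i\ge2$, then $\alpha$ is short, $\pair\alpha\beta=-1$, and $\pair\alpha{(\beta+i\alpha)}=1$.
\end{enumerate}
Terms of the commutator formula with $i,j\ge2$ occur only in type $G_2$. They are multiples of $(a^3b)b$,
where both factors belong to long roots. Therefore, a family $\AAA$ of additive subgroups is a carpet if and only if
\begin{equation}\label{carpet}
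m_i(\alpha,\beta)\,a^ib\in\AAA_{\beta+i\alpha}\quad\text{for }a\in\AAA_\alpha,\ b\in\AAA_\beta,\ i\ge1 .
\end{equation}
Denote by $\AAA'_\gamma$ the additive group generated by the elements~\eqref{carpet} with $\beta+i\alpha=\gamma$.
The family $\AAA'$ is the \emph{derived carpet}. Clearly, every family of additive subgroups lying between $\AAA'$ and $\AAA$
is a carpet.

It is convenient to write these conditions along a whole string. Let $\beta,\beta+\alpha,\dots,\beta+n\alpha$ be a maximal
$\alpha$-string, $\beta\ne\pm\alpha$, so that $n\le3$. Put $W_j=\AAA_{\beta+j\alpha}$ and $W'_j=\AAA'_{\beta+j\alpha}$.
Then for $a\in\AAA_\alpha$, $b\in\AAA_{-\alpha}$ and $0\le j<k\le n$ we have
\begin{equation}\label{string}
\binom kj a^{k-j}W_j\subseteq W'_k,\qquad \binom{n-j}{k-j}b^{k-j}W_k\subseteq W'_j .
\end{equation}

Given a positive system $\Phi^+$, let $U^\pm$ be the corresponding unipotent subgroups of $G$, and let $U^\pm(\AAA)$ be
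generated by $x_\beta(\AAA_\beta)$, $\pm\beta\in\Phi^+$. For any order on $\Phi^+$ each element of $U^+(\AAA)$ is uniquely a product
$\prod x_\beta(c_\beta)$ with $c_\beta\in\AAA_\beta$. This follows from the carpet conditions as
in~\cite[Lemmas~17 and~18]{Steinberg}.

A carpet satisfying~\eqref{J} will be called a \emph{Jordan carpet}, since~\eqref{J} means that $(\AAA_\alpha,\AAA_{-\alpha})$
is a subpair of the Jordan pair $(R,R)$, see~\cite{Loos}. Replacing $a$ by $a+a'$ in~\eqref{J} we get
\begin{equation}\label{linear}
2aa'b\in\AAA_\alpha\quad\text{for }a,a'\in\AAA_\alpha,\ b\in\AAA_{-\alpha}.
\end{equation}
The \emph{hull} $\wh\AAA$ of a carpet $\AAA$ is the smallest family of additive subgroups that contains $\AAA$ and satisfies~\eqref{J}.
No carpet conditions are imposed in this definition, so $\wh\AAA_\alpha$ depends only on $\AAA_\alpha$ and $\AAA_{-\alpha}$.

In this terminology the problems read as follows.

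\begin{problem}[{\cite[15.46]{Kourovka}}]\label{P46}
Suppose that all subcarpets of rank one of a carpet over a field are closed. Is the carpet closed\/{\rm?}
\end{problem}

\begin{problem}[{\cite[19.61--19.63]{Kourovka}}]\label{P61}
Let $\AAA$ be a carpet over a ring.
{\rm(a)} Is $\ovl\AAA$ a carpet\/{\rm?} {\rm(b)} Is $\AAA'$ closed\/{\rm?} {\rm(c)} Is $\AAA$ closed if it is a Jordan carpet\/{\rm?}
\end{problem}

\section{The hull and the derived carpet}\label{sec:hull}
In this section we show that every carpet $\AAA$ lies between two Jordan carpets, namely $\AAA'$ and $\wh\AAA$.
First we observe that the carpet conditions can be checked on generators.

\begin{lem}\label{generators}
Let $\DDD_\gamma\subseteq\CCC_\gamma$, $\gamma\in\Phi$, be additive subgroups of a ring, and let $\CCC_\gamma$ be generated by a set $Y_\gamma$.
Suppose that $m_i(\alpha,\beta)a^ib\in\DDD_{\beta+i\alpha}$ whenever $a\in Y_\alpha$, $b\in Y_\beta$, $i\ge1$.
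Then $\CCC$ is a carpet and $\CCC'\subseteq\DDD$.
\end{lem}

\begin{proof}
Fix a maximal $\alpha$-string and let $C_j$, $D_j$ be the members of $\CCC$, $\DDD$ along it. Consider the set of all $a$ such that
$\binom kj a^{k-j}C_j\subseteq D_k$ for all $j<k$. It contains $0$ and $Y_\alpha$, and it is stable under change of sign.
It is also stable under addition, because $D_r\subseteq C_r$ and
$$
\binom kj(a+a')^{k-j}=\sum_{r=j}^k\binom kr a^{k-r}\cdot\binom rj a'^{\,r-j}.
$$
Hence it contains $\CCC_\alpha$.
\end{proof}

Until the end of the section $\AAA$ is an arbitrary carpet.

\begin{lem}\label{multiplier}
Let $a\in\AAA_\alpha$, $b\in\AAA_{-\alpha}$, $\beta\ne\pm\alpha$, and $n=|\pair\beta\alpha|$. Then
$\binom ni(ab)^i\AAA_\beta\subseteq\AAA'_\beta$ for $1\le i\le n$.
\end{lem}

\begin{proof}
Interchanging $\alpha$ and $-\alpha$ we may assume that $\pair\beta\alpha=-n<0$. If $\beta$ is the first root of its $\alpha$-string,
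then by~\eqref{string} the factor $a^i$ takes $W_0$ to $W_i$, and $\binom nib^i$ takes $W_i$ to $W'_0$.
Otherwise the string consists of four roots, $\AAA_\beta=W_1$, and $n=1$. Passing through $W_0$ we get $3abW_1\subseteq W'_1$,
and passing through $W_2$ we get $4abW_1\subseteq W'_1$.
\end{proof}

\begin{lem}\label{adjoin}
Let $a\in\AAA_\alpha$, $b\in\AAA_{-\alpha}$, and $s=a^2b$. The family obtained from $\AAA$ by replacing $\AAA_\alpha$ with
$\AAA_\alpha+\Z s$ is a carpet whose derived carpet is $\AAA'$.
\end{lem}

\begin{proof}
By Lemma~\ref{generators} it suffices to show that the expressions~\eqref{carpet} in which one of the two arguments equals $s$
belong to $\AAA'$.

Let $s$ be the first argument. We have to prove that $\binom kjs^{k-j}W_j\subseteq W'_k$ along every $\alpha$-string $W_0,\dots,W_n$.
We use~\eqref{string}. If $(j,k)=(0,n)$, apply $a^n$, $b^n$ and $a^n$ in succession. Let $n=2$. For $(j,k)=(0,1)$ apply $a^2$ and then $b$,
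and for $(j,k)=(1,2)$ apply $2b$ and then $a^2$. In the remaining cases $n=3$, and one of $j,k$ equals $1$ or $2$.
By Lemma~\ref{multiplier} we have $abW_r\subseteq W'_r$ for $r=1,2$. It remains to write $s^{k-j}=a^{k-j}(ab)^{k-j}$.

Let $s$ be the second argument. We have to prove that $m_i(\beta,\alpha)c^is\in\AAA'_\gamma$ for $c\in\AAA_\beta$ and $\gamma=\alpha+i\beta$.
For $i=1$ this has just been done, since $m_1$ is symmetric. If $i=3$, then $\pair\gamma\alpha=-1$ by R2, and we apply
Lemma~\ref{multiplier} to the element $m_3(\beta,\alpha)c^3a\in\AAA_\gamma$.

Let $i=2$. If $\alpha$ is long, then by R1 we have $ac\in\AAA_{\alpha+\beta}$ and $c^2s=(ac)^2b\in\AAA'_\gamma$.
If $\alpha$ is short, then $\Phi=G_2$, the angle between $\alpha$ and $\beta$ is $2\pi/3$, and $m_2(\beta,\alpha)=3$.
In this case $\AAA_{\alpha+\beta}$ contains $2ac$ and $(3a^2c)b$. Hence $\AAA'_\gamma$ contains
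$3(2ac)^2b=12c^2s$ and $3c(3a^2cb)=9c^2s$, and so it contains $3c^2s$.
\end{proof}

\begin{prop}\label{hull}
The hull $\wh\AAA$ is a Jordan carpet, and its derived carpet is $\AAA'$.
\end{prop}

\begin{proof}
By Zorn's lemma there is a maximal carpet between $\AAA$ and $\wh\AAA$ with derived carpet $\AAA'$.
It satisfies~\eqref{J} by Lemma~\ref{adjoin}, and therefore equals $\wh\AAA$.
\end{proof}

\begin{prop}\label{derived}
If $x\in\AAA'_\alpha$ and $c\in\AAA_{-\alpha}$, then $x^2c\in\AAA'_\alpha$. In particular, $\AAA'$ is a Jordan carpet.
\end{prop}

\begin{proof}
It is enough to prove that $2xc\,\AAA_\alpha\subseteq\AAA'_\alpha$ and $x^2c\in\AAA'_\alpha$ for a generator
$$
x=m_i(\beta,\gamma)a^ib,\qquad a\in\AAA_\beta,\ b\in\AAA_\gamma,\ \alpha=\gamma+i\beta .
$$
Let $e_\delta$ be the root vectors of a Chevalley basis, $H_\delta=[e_\delta,e_{-\delta}]$. The Leibniz rule gives
$$
\sum_{k=0}^i\pm\, m_k(\beta,\gamma)\,m_{i-k}(\beta,-\alpha)\,H_{\gamma+k\beta}=\frac{(\ad e_\beta)^i}{i!}[e_\gamma,e_{-\alpha}].
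$$
The right hand side is $\pm m_1(\gamma,-\alpha)H_\beta$ for $i=1$, and zero for $i>1$. Evaluate $\alpha$ on both sides and multiply
the resulting equality of integers by $a^ibc$. The term with $k=i$ becomes $\pm2xc$. By~\eqref{carpet} every other term takes the form
$\pm\pair\alpha\delta uv$, where $\delta\ne\pm\alpha$, $u\in\AAA_\delta$, $v\in\AAA_{-\delta}$. Now Lemma~\ref{multiplier} shows that
$2xc\,\AAA_\alpha\subseteq\AAA'_\alpha$.

We turn to $x^2c$. If $\pair\gamma\alpha=\pm1$, then $xcb\in\AAA_\gamma$ by Lemma~\ref{multiplier}, and
$x^2c=m_i(\beta,\gamma)a^i(xcb)\in\AAA'_\alpha$. Note that $\pair\gamma\alpha+i\pair\beta\alpha=2$. By R2 the case $i=3$ is thus settled,
and for $i=2$ the roots $\gamma$ and $\alpha$ are orthogonal. For $i=1$ the roots $\beta$ and $\gamma$ may be interchanged.
Four cases remain.

(1) $i=1$, the roots $\alpha,\beta$ are short and orthogonal, $\gamma$ is long, $x=ab$. Then $a^2b\in\AAA_{\alpha+\beta}$ and $bc\in\AAA_{-\beta}$.
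The root $\alpha+\beta$ is long, so $x^2c=(a^2b)(bc)\in\AAA'_\alpha$.

(2) $i=2$, the roots $\alpha,\gamma$ are long, $x=a^2b$. Then $ab\in\AAA_{\gamma+\beta}$ and $a^2c\in\AAA_{-\gamma}$, so
$x^2c=(ab)^2(a^2c)\in\AAA'_\alpha$.

(3) $i=2$, $\Phi=G_2$, $\alpha$ is short, $\gamma$ is long, $x=a^2b$. Then $ab\in\AAA_{\gamma+\beta}$, $3a^2c\in\AAA_{-\gamma}$, and
$(a^3b)c\in\AAA_\beta$. Hence $\AAA'_\alpha$ contains both $(ab)^2(3a^2c)=3x^2c$ and $2(ab)(a^3bc)=2x^2c$.

(4) $i=2$, $\Phi=G_2$, $\alpha$ is long, $\gamma$ is short, $x=3a^2b$. Then $3ab^2\in\AAA_{\beta+2\gamma}$ and $a^3c\in\AAA_{\beta-\gamma}$.
These two roots are long, so $x^2c=3(3ab^2)(a^3c)\in\AAA'_\alpha$.
\end{proof}

\section{Gauss decomposition}\label{sec:Gauss}
In this section we obtain a substitute for the Bruhat decomposition of~\cite{NS}.
Call a carpet $\CCC$ over a ring $S$ \emph{radical} if for all $\alpha\in\Phi$, $a\in\CCC_\alpha$, $b\in\CCC_{-\alpha}$
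the element $d=1+ab$ is invertible,
$$
ad^{-1}\in\CCC_\alpha,\qquad\text{and}\qquad d^{\pair\beta\alpha}\CCC_\beta=\CCC_\beta\ \text{ for all }\beta\in\Phi .
$$
For instance, a carpet of ideals contained in the Jacobson radical of $S$ is radical.
Let $H(\CCC)$ be the subgroup of $T(S)$ generated by all these elements $h_\alpha(1+ab)$. Then
\begin{equation}\label{torus}
\beta(h)\CCC_\beta=\CCC_\beta\quad\text{for all }h\in H(\CCC),\ \beta\in\Phi .
\end{equation}
The argument in the next proposition is the one used by F.~Bruhat and J.~Tits for concave functions~\cite[\S6.4]{BruhatTits}.
For nets of ideals see also N.~A.~Vavilov and E.~B.~Plotkin~\cite{VavPlot}.

\begin{prop}\label{Gauss}
If $\CCC$ is a radical carpet, then $\E(\Phi,\CCC)=U^+(\CCC)H(\CCC)U^-(\CCC)$ for every positive system.
\end{prop}

\begin{proof}
Write $X_\beta=x_\beta(\CCC_\beta)$ and $H=H(\CCC)$. The group $H$ normalizes each $X_\beta$. By~\eqref{rank1} it lies in $\E(\Phi,\CCC)$, and
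$X_\alpha HX_{-\alpha}=X_{-\alpha}HX_\alpha$. Let $\alpha$ be a simple root, and let $Y^\pm$ be the product of the groups $X_{\pm\beta}$
over $\beta\in\Phi^+\sm\{\alpha\}$ in a fixed order. Then
$$
U^+(\CCC)HU^-(\CCC)=Y^+X_\alpha HX_{-\alpha}Y^-=Y^+X_{-\alpha}HX_\alpha Y^- .
$$
The last expression is the analogous product for the positive system obtained by the reflection in $\alpha$.
Thus the product is the same for all positive systems. Consequently, it is stable under left multiplication by every $X_\beta$.
Since it contains $1$, it contains $\E(\Phi,\CCC)$.
\end{proof}

For an additive subgroup $A$ of $R$ let $tA[[t]]$ be the set of power series with coefficients in $A$ and zero constant term.

\begin{lem}\label{series}
If $\AAA$ is a Jordan carpet over $R$, then the groups $\CCC_\alpha=t\AAA_\alpha[[t]]$ form a radical carpet over $R[[t]]$.
\end{lem}

\begin{proof}
The groups $t\AAA_\alpha[t]$ form a carpet by Lemma~\ref{generators}, and this carpet is Jordan by~\eqref{J} and~\eqref{linear}.
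Passing to $t$-adic limits we see that $\CCC$ is a Jordan carpet.

Let $a\in\CCC_\alpha$, $b\in\CCC_{-\alpha}$, $d=1+ab$. Since $a(ab)^k=a^2\cdot b(ab)^{k-1}$ and $b(ab)^k=b^2\cdot a(ab)^{k-1}$, induction
shows that $a(ab)^k\in\CCC_\alpha$ and $b(ab)^k\in\CCC_{-\alpha}$. Hence $ad^{-1}=\sum_k(-1)^ka(ab)^k\in\CCC_\alpha$.

Put $n=|\pair\beta\alpha|$ and $z=d^n-1$. Then $z\CCC_\beta\subseteq\CCC_\beta$. Indeed, for $\beta\ne\pm\alpha$ this follows from
Lemma~\ref{multiplier}. For $c\in\CCC_\alpha$ we have $zc=2acb+a^2(b^2c)\in\CCC_\alpha$, and the case $\beta=-\alpha$ is symmetric.
As $z$ is divisible by $t$, the element $d^{-n}=\sum_k(-z)^k$ also maps $\CCC_\beta$ into itself.
\end{proof}

\section{Generic element and the closure of a carpet}\label{sec:generic}
The factors of the decomposition just obtained are power series, so they can not be evaluated at $t=1$.
To get a polynomial we clear the denominator in a coordinate of the generic element. In view of~\eqref{torus},
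the denominator of the coordinate at $\alpha$ should be a power of the character $\alpha$ itself. This is achieved
by using the parabolic subgroup defined by $\alpha^\vee$ instead of a Borel subgroup.

Recall that the generic element of $G$ is the point of $G(\Z[G])$ given by the identity map of the affine algebra $\Z[G]$,
and that $\Z[G]$ is a domain.

\begin{lem}\label{function}
Let $\alpha\in\Phi$, and choose a positive system for which $\alpha$ is dominant. There exist $\ph_\alpha\in\Z[G]$ and $N\ge0$ such that
for every ring $S$ the following holds.
\begin{enumerate}
\item $\ph_\alpha(x_\alpha(c))=c$ for all $c\in S$.
\item $\ph_\alpha(hgh^{-1})=\alpha(h)\ph_\alpha(g)$ for all $h\in T(S)$, $g\in G(S)$.
\item If $\CCC$ is a carpet over $S$, $u\in U^+(\CCC)$, $h\in T(S)$, $v\in U^-(S)$, then $\ph_\alpha(uhv)\in\alpha(h)^{-N}\CCC_\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\Sigma=\{\beta\in\Phi\mid(\beta,\alpha)>0\}$. Then $\alpha\in\Sigma\subseteq\Phi^+$, and the other positive roots are orthogonal to $\alpha$.
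Let $V^\pm$ be the unipotent subgroups with the sets of roots $\pm\Sigma$, and let $L$ be the centralizer of $\alpha^\vee$.
Multiplication identifies $V^+\times L\times V^-$ with an open subscheme $\Omega$ of $G$, see~\cite[Theorem~4.1.7]{Conrad}.

Consider the Weyl module over $\Z$ with lowest weight $-\alpha$. It is a $G$-module for any $P$, because $\alpha$ lies in the root lattice.
Let $f$ generate its lowest weight space, and let $\Delta(g)$ be the coefficient of $f$ in the weight decomposition of $gf$.
Then $\Delta\in\Z[G]$, and
$$
\Delta(uhv)=\alpha(h)^{-1}\quad\text{for }u\in U^+(S),\ h\in T(S),\ v\in U^-(S).
$$
Over an algebraically closed field the group $G$ is the union of the sets $U^+wLV^-$, where $w$ runs over representatives of the Weyl group.
For $g$ in such a set, $gf$ is the sum of a nonzero vector of weight $-w\alpha$ and of vectors of higher weights.
So $\Delta(g)\ne0$ if and only if $w\alpha=\alpha$. This means that $w\in L$, that is, $g\in\Omega$.
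Therefore, $\Omega$ is the principal open subscheme defined by $\Delta$.

It follows that over the ring $\Z[G][\Delta^{-1}]$ the generic element lies in $\Omega$. Fix an order on $\Sigma$ and write the
$V^+$-component of the generic element as $\prod_{\beta\in\Sigma}x_\beta(\xi_\beta)$. Choose $N$ such that
$$
\ph_\alpha=\Delta^N\xi_\alpha\in\Z[G].
$$
Property (1) is clear. Property (2) holds on $T\times\Omega$, and hence on the integral scheme $T\times G$.
To prove (3), write $u=u_1u_0$, where $u_1=\prod_{\beta\in\Sigma}x_\beta(c_\beta)$ with $c_\beta\in\CCC_\beta$, and $u_0\in L(S)$.
Since $u_0hv\in L(S)V^-(S)$, the $V^+$-component of $uhv$ is $u_1$. Thus $\ph_\alpha(uhv)=\alpha(h)^{-N}c_\alpha$.
\end{proof}

\begin{thm}\label{main}
Let $\AAA$ be a Jordan carpet of type $\Phi$ over a ring $R$. Then $\ph_\alpha(g)\in\AAA_\alpha$ for all $g\in\E(\Phi,\AAA)$ and $\alpha\in\Phi$.
In particular, $\AAA$ is closed. Moreover, for every positive system
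$$
\E(\Phi,\AAA)\cap U^+(R)=U^+(\AAA).
$$
\end{thm}

\begin{proof}
Let $g=x_{\beta_1}(a_1)\cdots x_{\beta_n}(a_n)$ with $a_i\in\AAA_{\beta_i}$. Put
$$
g(t)=x_{\beta_1}(a_1t)\cdots x_{\beta_n}(a_nt)\in G(R[t]).
$$
Over $R[[t]]$ this element belongs to $\E(\Phi,\CCC)$, where $\CCC$ is the radical carpet of Lemma~\ref{series}.
By Proposition~\ref{Gauss}, Lemma~\ref{function}(3) and~\eqref{torus} we have $\ph_\alpha(g(t))\in t\AAA_\alpha[[t]]$.
On the other hand, $\ph_\alpha(g(t))\in R[t]$, since $\ph_\alpha$ is a regular function on $G$. So it is a polynomial with coefficients
in $\AAA_\alpha$, and its value $\ph_\alpha(g)$ at $t=1$ lies in $\AAA_\alpha$. Now Lemma~\ref{function}(1) shows that $\AAA$ is closed.

Take any positive system, and let $u=\prod x_\beta(c_\beta)\in\E(\Phi,\AAA)\cap U^+(R)$. Suppose that $c_\beta=0$ for all roots of height less than $k$,
and let $\alpha$ have height $k$. By parts (1) and (2) of Lemma~\ref{function}, the restriction of $\ph_\alpha$ to $U^+$ is the coordinate at $\alpha$
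plus a combination of monomials of weight $\alpha$ in coordinates of smaller height. Hence $c_\alpha=\ph_\alpha(u)\in\AAA_\alpha$.
Multiplying $u$ by an element of $U^+(\AAA)$ we can make all the coordinates of height at most $k$ vanish. Induction on $k$ finishes the proof.
\end{proof}

The next statement answers all parts of Problem~\ref{P61}.

\begin{cor}\label{closure}
Let $\AAA$ be an arbitrary carpet over a ring, and let $P$ be any weight lattice. Then
$$
\AAA'\subseteq\AAA\subseteq\ovl\AAA\subseteq\wh\AAA .
$$
The carpets $\AAA'$ and $\wh\AAA$ are closed, and $\ovl\AAA$ is a carpet with derived carpet $\AAA'$.
\end{cor}

\begin{proof}
By Propositions~\ref{hull} and~\ref{derived}, Theorem~\ref{main} applies to $\wh\AAA$ and $\AAA'$. Since $\wh\AAA$ is closed and contains $\AAA$,
it contains $\ovl\AAA$. The derived carpet of $\wh\AAA$ is $\AAA'$. So any family of additive subgroups between $\AAA$ and $\wh\AAA$
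is a carpet with derived carpet $\AAA'$.
\end{proof}

Closed carpets need not be Jordan, as the subcarpets of rank one in~\S\ref{sec:examples} show. The converse of Theorem~\ref{main}
becomes true if one allows extensions of scalars. Let $\Lambda$ be a ring whose additive group is free. By Lemma~\ref{generators} the groups
$\AAA_\alpha\otimes_\Z\Lambda$ form a carpet $\AAA\otimes\Lambda$ over $R\otimes_\Z\Lambda$.

\begin{thm}\label{stable}
For a carpet $\AAA$ over a ring $R$ the following conditions are equivalent.
\begin{enumerate}
\item $\AAA$ is a Jordan carpet.
\item $\AAA\otimes\Lambda$ is closed for every ring $\Lambda$ with free additive group.
\item $\AAA\otimes\Lambda$ is closed for $\Lambda=\Z[t]/(t^6)$.
\end{enumerate}
\end{thm}

\begin{proof}
If $\AAA$ is Jordan, then so is $\AAA\otimes\Lambda$ by~\eqref{J} and~\eqref{linear}. Hence (1) implies (2) by Theorem~\ref{main},
and (2) implies (3). The element $\kappa(u,v)=x_\alpha(u)x_{-\alpha}(v)x_\alpha(-u)x_{-\alpha}(-v)$ is the image of the matrix
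$$
\begin{pmatrix}1+uv+u^2v^2&-u^2v\\uv^2&1-uv\end{pmatrix}.
$$
For $a\in\AAA_\alpha$, $b\in\AAA_{-\alpha}$ and $t^6=0$ this gives $\kappa(at,bt^3)^{-1}\kappa(at^2,bt^2)=x_\alpha(a^2bt^5)$.
So (3) implies that $a^2b\in\AAA_\alpha$.
\end{proof}

\section{Examples of nonclosed carpets}\label{sec:examples}
In this section we construct two series of counterexamples to Problem~\ref{P46}. In both of them all the groups $\AAA_\beta$ are nonzero,
and the new root element appears for every weight lattice.

The first series rests on the degree argument behind H.~Nagao's theorem~\cite{Nagao}. Polynomial rings were used to construct closed carpets
in~\cite{Koibaev}. We need two known facts, valid for any ring $R$ when the rank of $\Phi$ is at least~2.
\begin{enumerate}
\item[F1.] For $a\in R^\times$ and $w=x_\alpha(a)x_{-\alpha}(-a^{-1})x_\alpha(a)$ the relation $wx_{-\alpha}(r)w^{-1}=x_\alpha(-a^2r)$
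holds in the Steinberg group $\St(\Phi,R)$, see~\cite[\S3]{Stein}.
\item[F2.] For an ideal $I$, the normal closure $\E(\Phi,R,I)$ of all $x_\beta(I)$ in the elementary group $\E(\Phi,R)$ is generated by the elements
$x_{-\beta}(r)x_\beta(s)x_{-\beta}(-r)$, where $\beta\in\Phi$, $r\in R$, $s\in I$, see~\cite{Tits,Vaserstein}.
\end{enumerate}

\begin{prop}\label{example1}
Let $k$ be a field, $R=k[t]$, and let $\alpha$ be a root in a system $\Phi$ of rank at least~$2$. Put
$$
\AAA_\alpha=k(1+t)+t^2R,\qquad\AAA_{-\alpha}=R,\qquad\AAA_\beta=t^2R\ \text{ for }\beta\ne\pm\alpha .
$$
Over any field containing $R$ this family is a nonclosed carpet whose subcarpets of rank one are closed.
\end{prop}

\begin{proof}
Each expression~\eqref{carpet} involves a root other than $\pm\alpha$, and so it lies in $t^2R$. Thus $\AAA$ is a carpet.

For $\beta\ne\pm\alpha$ the subcarpet $\{\AAA_\beta,\AAA_{-\beta}\}$ is Jordan and hence closed. The hull of $\{\AAA_\alpha,\AAA_{-\alpha}\}$ lies in $R$,
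so this subcarpet has no new root elements at $-\alpha$. To deal with $\alpha$ it suffices to show that the only upper triangular matrices in the
subgroup $\langle x_\alpha(\AAA_\alpha),x_{-\alpha}(R)\rangle$ of $\SL_2(R)$ are those of $x_\alpha(\AAA_\alpha)$. Up to factors from
$x_\alpha(\AAA_\alpha)$ on both sides, any other element of this subgroup has the form
$$
x_{-\alpha}(b_1)x_\alpha(a_1)\cdots x_\alpha(a_{n-1})x_{-\alpha}(b_n),\qquad n\ge1,\quad 0\ne a_i\in\AAA_\alpha,\quad 0\ne b_i\in R .
$$
Note that $\deg a_i>0$. Apply the factors one by one to the column $(p,r)^\top=(1,0)^\top$. By induction, $\deg r\ge\deg p\ge0$ after each factor
$x_{-\alpha}(b_i)$, and $\deg p>\deg r$ after each factor $x_\alpha(a_i)$. At the end $r\ne0$, as required.

Put $I=t^6R$. We claim that $\E(\Phi,R,I)\le\E(\Phi,\AAA)$. Given $\beta\in\Phi$, let $F_\beta$ be generated by $x_\gamma(t^2R)$ for all $\gamma\ne\pm\beta$.
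This subgroup lies in $\E(\Phi,\AAA)$ and is normalized by $x_{-\beta}(R)$. Inside an irreducible subsystem of rank two we can write
$\beta=\delta+i\gamma$ with $i\in\{1,2\}$ and $m_i(\gamma,\delta)=1$. The commutator formula for $x_\gamma(t^2)$ and $x_\delta(t^2R)$ now shows that
$x_\beta(I)\le F_\beta$. The claim follows from F2.

Let $a=1+t$, and choose $b\in R$ with $ab\equiv-1\pmod I$. The element $w=x_\alpha(a)x_{-\alpha}(b)x_\alpha(a)$ belongs to $\E(\Phi,\AAA)$.
The group $\E(\Phi,R)/\E(\Phi,R,I)$ is a quotient of $\St(\Phi,R/I)$. Therefore F1 gives
$$
w\,x_{-\alpha}(-b^2)\,w^{-1}\in x_\alpha(1)\E(\Phi,R,I).
$$
Thus $x_\alpha(1)\in\E(\Phi,\AAA)$, whereas $1\notin\AAA_\alpha$.
\end{proof}

In the second series the new root element is produced by an element of the torus, and all the simple roots are needed to obtain that element.

\begin{prop}\label{example2}
Let $K\ne\Q$ be a field of characteristic zero, and let $l\ge3$. There is a nonclosed carpet of type $C_l$ over $K$ whose restrictions
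to all proper subsystems of $C_l$ are closed.
\end{prop}

\begin{proof}
Take $\theta\in K\sm\Q$ that is either transcendental or an algebraic integer. The additive group of $\Z[\theta]$ has a basis containing $1$ and $\theta$.
Let $\OO\subseteq K$ be the localization of $\Z[\theta]$ at the set $1+2\Z[\theta]$. Then $1+2\OO\subseteq\OO^\times$ and
$\OO/16\OO=\Z[\theta]/16\Z[\theta]$. In particular,
\begin{equation}\label{notin}
-1\notin1+4\OO,\qquad 8\theta\notin2\Z+16\OO .
\end{equation}

{\bf The carpet.} Write $\Phi=\{\pm2e_i,\ \pm e_i\pm e_j\}$, $\alpha=2e_1$, and $\Pi=\{e_1-e_2,\dots,e_{l-1}-e_l,\,2e_l\}$.
Put $\MMM_\beta=2\OO$ if $\beta$ or $-\beta$ lies in $\Pi\cup\{\alpha\}$, and $\MMM_\beta=4\OO$ otherwise. This is a Jordan carpet.
The generators of $\MMM'_\alpha$ come from the decompositions $\alpha=(e_1-e_j)+(e_1+e_j)$, with constant~$2$, and
$\alpha=2(e_1\mp e_j)\pm2e_j$. Since $\MMM_{e_1+e_j}=\MMM_{2e_2}=4\OO$, and $\MMM_{e_1-e_j}=4\OO$ for $j>2$, we have $\MMM'_\alpha\subseteq16\OO$.
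Hence the formulas
$$
\AAA_\alpha=2\Z+16\OO,\qquad\CCC_\alpha=16\OO,\qquad\AAA_\beta=\CCC_\beta=\MMM_\beta\ \text{ for }\beta\ne\alpha
$$
define carpets $\CCC\subseteq\AAA\subseteq\MMM$. The carpet $\CCC$ is radical.

\smallskip
{\bf The carpet $\AAA$ is not closed.} Let $d=1+4\theta$. Formula~\eqref{rank1} with $a=2$ and $b=2\theta$ shows that $h_\beta(d)\in\E(\Phi,\AAA)$
for all $\beta\in\Pi$. As $\alpha^\vee=\sum_{\beta\in\Pi}\beta^\vee$, we obtain $h_\alpha(d)\in\E(\Phi,\AAA)$. The same formula for the root $\alpha$
now gives $x_\alpha(2d^{-1})\in\E(\Phi,\AAA)$. But $2d^{-1}\equiv2-8\theta\pmod{16\OO}$, so $2d^{-1}\notin\AAA_\alpha$ by~\eqref{notin}.

\smallskip
{\bf An invariant of rank one.} Consider the group
$$
\Gamma=\left\{\begin{pmatrix}p&q\\r&s\end{pmatrix}\in\SL_2(\OO)\ \middle|\ p,s\in1+4\OO,\ q\in2\Z+8\OO,\ r\in2\OO\right\}
$$
and the map $\chi\colon\Gamma\to\OO/16\OO$ given by $pq+2(p-1)$. We check that $\chi$ is a homomorphism. The first row of a product of two matrices is
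$(p'',q'')=(pp'+qr',\,pq'+qs')$. Modulo $16\OO$ we have
\begin{align*}
p''q''&=p^2p'q'+pq(1+2q'r')+q^2r's'\equiv p'q'+pq+q^2r',\\
2(p''-1)&\equiv2(p-1)+2(p'-1)+2qr'.
\end{align*}
It remains to note that $q^2+2q\in8\OO$ for $q\in2\Z+8\OO$, so that $(q^2+2q)r'\in16\OO$. By definition,
$\chi(x_\alpha(q))=q$, $\chi(x_{-\alpha}(r))=0$, and $\chi(h_\alpha(p))=2(p-1)$.

\smallskip
{\bf Proper subsystems.} Let $\Psi\ne\Phi$ be an irreducible subsystem. Since the restriction of $\MMM$ to $\Psi$ is closed,
new root elements can appear only at $\alpha$. So let $\alp\in\Psi$ with $\alp=\alpha$.
An irreducible subsystem containing $2e_1$ consists of all roots supported on some set of indices $J\ni1$.
Let $j\le l$ be the least index outside $J$.

We work in the symplectic group of type $\Psi$, whose center over $K$ is $\{\pm1\}$. Suppose that $\pm x_\alpha(c)\in\E(\Psi,\AAA)$.
The diagonal entries of all matrices in $\E(\Psi,\AAA)$ lie in $1+4\OO$, so by~\eqref{notin} the sign is plus.
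The group $E_\alpha=\langle x_\alpha(\AAA_\alpha),x_{-\alpha}(\AAA_{-\alpha})\rangle$ is contained in $\Gamma$. It normalizes the subgroup generated by
$x_\beta(\AAA_\beta)$, $\beta\in\Psi\sm\{\pm\alpha\}$, and the latter lies in $\E(\Psi,\CCC)$. Hence
$$
x_\alpha(c)=g_1g_2,\qquad g_1\in\E(\Psi,\CCC),\quad g_2\in E_\alpha .
$$
The element $g_1=x_\alpha(c)g_2^{-1}$ belongs to the subgroup $\SL_2(\OO)$ attached to $\alpha$, and its diagonal entries are invertible.
So $g_1=x_\alpha(q)h_\alpha(p)x_{-\alpha}(r)$ for some $p,q,r$. By Proposition~\ref{Gauss} and the uniqueness of the decomposition in $U^+TU^-$, we get
$q\in16\OO$, $r\in2\OO$, and $h_\alpha(p)\in H(\CCC|_\Psi)$.

Consider the character $\lambda=e_1+\dots+e_{j-1}$. It is orthogonal to all roots in $\Pi\cap\Psi$, and $\pair\lambda\alpha=1$.
For the roots $\beta\notin\pm\Pi$ we have $\CCC_\beta\CCC_{-\beta}\subseteq16\OO$. Therefore $\lambda$ maps $H(\CCC|_\Psi)$ to $1+16\OO$, whence $p\in1+16\OO$.
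Thus $g_1\in\Gamma$ and $\chi(g_1)=0$. It follows that the class of $c$ modulo $16\OO$ equals $\chi(g_2)\in\AAA_\alpha/16\OO$, that is, $c\in\AAA_\alpha$.
\end{proof}

\section{Reduction to rank one over a field}\label{sec:fields}
In this section we give the complete answer to Problem~\ref{P46}. The remaining field $\Q$ is handled by Corollary~\ref{closure} and the following lemma.

\begin{lem}\label{rational}
Let $\AAA$ be a carpet over $\Q$, and let $\alpha\in\Phi$. Suppose that $\AAA_\delta\ne0$ and $\AAA_{-\delta}\ne0$ for some root $\delta\ne\pm\alpha$
that is not orthogonal to $\alpha$. Then $\wh\AAA_{\pm\alpha}=\AAA_{\pm\alpha}$.
\end{lem}

\begin{proof}
Replacing $\delta$ by $-\delta$ if necessary, assume that $\alpha+\delta\in\Phi$. Take nonzero $u\in\AAA_\delta$ and $v\in\AAA_{-\delta}$.
By Proposition~\ref{hull} a nonzero integer multiple of $uv$ maps $\wh\AAA_\alpha$ into $\AAA'_\alpha$. Hence $q\wh\AAA_\alpha\subseteq\AAA_\alpha$
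for some positive integer $q$.

Let $a\in\AAA_\alpha$, $b\in\AAA_{-\alpha}$, $z=ab$. For $c\in\wh\AAA_\alpha$ we have $z^2c=a^2(b^2c)\in\wh\AAA_\alpha$, so $\wh\AAA_\alpha$ is a $\Z[z^2]$-module.
Since $z$ is rational, $\Z[z^2]=\Z[z]=\Z+q\Z[z]$. Therefore $a^2b=za\in\Z a+q\wh\AAA_\alpha\subseteq\AAA_\alpha$.
By symmetry $ab^2\in\AAA_{-\alpha}$.
\end{proof}

\begin{thm}\label{fields}
For a field $K$ the following conditions are equivalent.
\begin{enumerate}
\item A carpet over $K$ is closed whenever all its subcarpets of rank one are closed.
\item $K$ is locally finite, or $K=\Q$.
\end{enumerate}
If $K$ is not algebraic over its prime field, then {\rm(1)} fails for each root system of rank at least~$2$.
If $K\ne\Q$ has characteristic zero, then {\rm(1)} remains false with rank one replaced by rank at most $n$, for any fixed $n$.
\end{thm}

\begin{proof}
The last two assertions are Propositions~\ref{example1} and~\ref{example2}. Together they show that (1) implies (2).
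For locally finite fields condition (1) is Levchuk's theorem, see~\cite{Levchuk83} and~\cite[15.46]{Kourovka}.

Let $\AAA$ be a carpet over $\Q$ whose subcarpets of rank one are closed, and let $x_\alpha(c)\in\E(\Phi,\AAA)$.
The set $\Psi=\{\beta\mid\AAA_\beta\ne0\}$ is a closed subset of $\Phi$. Put $\Psi_r=\Psi\cap(-\Psi)$ and $\Psi_u=\Psi\sm\Psi_r$.
If $\alpha\notin\Psi_r$, then $\wh\AAA_\alpha=\AAA_\alpha$ by the definition of the hull. By Lemma~\ref{rational} the same is true
if $\alpha$ is not orthogonal to some root of $\Psi_r\sm\{\pm\alpha\}$. In both cases $c\in\AAA_\alpha$ by Corollary~\ref{closure}.

It remains to consider the case where $\{\pm\alpha\}$ is an irreducible component of $\Psi_r$. The semisimple subgroup $G_r$ with root system $\Psi_r$
normalizes the unipotent subgroup $V$ with the set of roots $\Psi_u$. Hence $G_r\cap V=1$. Write $x_\alpha(c)=g_1g_2v$, where $v\in V(\Q)$,
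the element $g_1$ lies in $\langle x_\alpha(\AAA_\alpha),x_{-\alpha}(\AAA_{-\alpha})\rangle$, and $g_2$ comes from the other components of $\Psi_r$.
Then $v=1$, and $g_1^{-1}x_\alpha(c)=g_2$ is central in $\langle x_\alpha(\Q),x_{-\alpha}(\Q)\rangle$. So $x_\alpha(c)$ and $g_1$ have the same image
in $\PGL_2(\Q)$. Since the subcarpet $\{\AAA_\alpha,\AAA_{-\alpha}\}$ is closed, $c\in\AAA_\alpha$.
\end{proof}

\begin{rem}\label{lattice}
Our convention on the weight lattice matters only for $K=\Q$, where we used closedness in $\PGL_2$ and not merely in $\SL_2$.
The results of~\S\ref{sec:generic} and the counterexamples of~\S\ref{sec:examples} are valid for each lattice separately.
Over a field of characteristic $p>0$ the closure does not depend on the lattice. Indeed, a central element $z$ has order prime to $p$,
so $x_\alpha(c)$ is a power of $zx_\alpha(c)$.
\end{rem}

The construction in Proposition~\ref{example2} makes essential use of the prime $2$. This leaves the following question open.

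\begin{problem}
Let $K$ be a field of odd characteristic. Is there a number $n$ such that a carpet over $K$ is closed whenever its restrictions
to all subsystems of rank at most $n$ are closed\/{\rm?}
\end{problem}

\end{document}
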